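\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\operatorname{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\operatorname{\sf wt}}
\newcommand{\opt}{\ensuremath{\mbox{\sc opt}}\xspace}
\newcommand{\bmc}{{\sc bmc}\xspace}
\newcommand{\pbmc}{{\sc partitioned bmc}\xspace}
\newcommand{\route}{{\sc Route}\xspace}
\newcommand{\calI}{\mathcal{I}}

\title{Online merge compaction with key ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Log-structured databases keep their data in immutable files, which they merge to keep reads cheap.
Competitive analyses of merge policies have so far assumed that every merge rewrites whole files spanning all keys.
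But real systems also split the key space, so a policy has to decide \emph{where} to merge as well as when.
This matters: on $N$ blocks of data, a policy that merges only whole files can lose a factor of $\Omega(\log N)$, even if it knows the future.

We give a deterministic online policy for compaction with key ranges that is $O(\log\log N)$-competitive on every sequence of writes, overwrites, lookups and range scans.
The policy uses linear space.
Its offline competitor may merge any set of flushes over any key range, and may keep any number of copies.
\end{abstract}

\section*{Introduction --- key ranges and merge compaction}

A log-structured merge (LSM) database collects writes in memory and from time to time \emph{flushes} them to a new immutable file.
Reads slow down as files accumulate.
\emph{Compaction} merges files, which speeds up later reads at the price of rewriting data.

Mathieu, Staelin, Young and Yousefi~\cite{msyy} began the competitive analysis of this tradeoff, under the name Bigtable merge compaction (\bmc).
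They showed that the best deterministic ratio is $K$ when the number of files is capped at $K$.
For {\sc linear} \bmc, where each read pays for each file, they achieved a constant ratio on read-heavy instances.
Mathieu, Rajaraman, Young and Yousefi~\cite{mryy} later gave an algorithm with ratio $\Theta(\log^* n)$ on all instances of a set-cover form of that problem.
In both papers a file spans the whole key space.
The cost depends on how much is written and how often it is read, but not on where the reads fall.

Deployed systems split the key space.
Bigtable divides it into tablets, each with its own stack of files~\cite{bigtable}, and many other systems merge one key range at a time~\cite{survey,pebbles}.
A range that is read often should be merged eagerly, while a range that is only written should be left alone.
Such ranges can have any width, can be nested, and can move.
So the goal behind \bmc, a policy that tunes itself to its workload, calls for a policy that also chooses its key ranges online.
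We show that this choice can be worth a factor of $\log N$, and that it can be made online at a loss of only $\log\log N$.

We know of no earlier competitive analysis of this problem.\footnote{%
The closest result is by Bender, Farach-Colton and Kuszmaul~\cite{bfk}.
Their structure competes with weight-balanced buffered trees that spend only a limited fraction of their cost on restructuring.
Their model also charges for finding a block, so the two results are not directly comparable; our competitor restructures without limit.
Belga B-trees~\cite{belga} are $O(\log\log N)$-competitive with B-trees that have no write buffers.
Wang, Lu and Chen~\cite{wlc} give worst-case bounds for whole-file merging.
Merging the key ranges that are read is known in practice as adaptive merging~\cite{gk}.}

\paragraph{Formal definition of \pbmc.}
Fix a block size $B\ge1$. Keys are real numbers.
An instance $\calI$ is a sequence of $n$ requests, the first of which is a flush.
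Request $t$ is either a \emph{flush} of a finite non-empty set $W_t$ of keys, or a \emph{read} of a closed key interval $Q_t$.
(For a read, let $W_t=\emptyset$. A read of one key is a \emph{lookup}.)
A key may be written many times; a deletion is a write of a tombstone.

A \emph{cell} is a pair $(x,s)$ of a key $x$ and a flush time $s$. It is a \emph{write} if $x\in W_s$.
For a set $J$ of keys and a set $T$ of times, $J\times T$ denotes the corresponding set of cells. Its \emph{weight} is
\[
\wt(J,T)=\frac1B\,\Big|\,J\cap\bigcup_{s\in T}W_s\Big| .
\]
A \emph{block} is a set $J\times T$ of weight at most $1$, where $J$ is a key interval and $T$ is any set of flush times.
It stores the newest value, among the flushes in $T$, of each key in $J$.
A file is just a sequence of blocks. At time $t$ the following happens.
\begin{enumerate}\itemsep0in
\item If request $t$ is a flush, it writes $\lceil |W_t|/B\rceil$ blocks that partition $\R\times\{t\}$, each but the last holding $B$ keys.
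\item The policy does any number of \emph{compactions}. A compaction reads a set of blocks, and writes new blocks contained in their union.
\item If request $t$ is a read, the policy reads a set of blocks whose union contains $Q_t\times[1,t]$.
\end{enumerate}
The cost is the number of block reads and block writes. Deleting a block is free.
A policy is \emph{online} if its actions at time $t$ depend only on the first $t$ requests.
It is \emph{$c$-competitive} if its cost on every instance is at most $c$ times the optimal cost, \opt.

For example, let $B=4$, and flush $\{1,2,6\}$, then $\{2,7\}$, then $\{3,8\}$.
A lookup now costs 3.
For a cost of 4, a compaction can read the three blocks and write the block $(-\infty,4]\times\{1,2,3\}$.
Lookups of keys up to 4 then cost 1, while other lookups still cost 3.

In a \emph{whole-file schedule}, each file spans all keys, compactions merge entire files, and a lookup reads one block from each file.
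These are the schedules of {\sc linear} \bmc.
Throughout, $N=\max\{4,\lceil\wt(\R,[1,n])\rceil\}$ is the size of the data in blocks, and logarithms are base 2.
A \emph{rectangle} is the product of a key interval and a time interval.

\paragraph{Summary of main theorems}
\begin{description}\itemsep0em
\item[Theorem~\ref{thm:lb} (lower bound on \opt).]
\emph{Up to a constant factor, \opt pays for each alternation, across a boundary in the key space, between a block's worth of writes and a later read.}
\item[Theorem~\ref{thm:router} (analysis of routers).]
\emph{Flushes can be distributed on demand among $k$ key ranges, at a cost that is linear in the input plus the alternations at $O(\log\log k)$ scales.}
\item[Theorem~\ref{thm:main} (main result: worst-case analysis of \pbmc).]
\emph{There is a deterministic online policy, \route, that is $O(\log\log N)$-competitive and keeps $O(N)$ blocks.}
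\item[Theorem~\ref{thm:blind} (location-blind policies).]
\emph{Every policy whose compactions ignore which keys are read has ratio $\Omega(\log N)$. So does the best offline whole-file schedule.}
\end{description}

\paragraph{Techniques.}
Theorem~\ref{thm:lb} is a relative of Wilber's first lower bound for binary search trees~\cite{wilber}, in the geometric form of Demaine et al.~\cite{geometry}.
Tango trees~\cite{tango} get their $O(\log\log n)$ ratio from Wilber's bound.
Two things differ here.
Writes come in blocks whose keys can be spread arbitrarily, which we handle by sampling keys.
Also, reads can be far more or far less frequent than writes, so we count alternations for partitions of many different arities.

The router passes data down lazily, as a buffer tree does~\cite{arge}, and recurses in the manner of van Emde Boas~\cite{veb}.
Two rules make it competitive.
It recurses on a read only if a block's worth of writes has arrived elsewhere since that range was last read.
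When it recurses, it withholds the data of each heavily written range and passes down a placeholder of unit size.
As a result, each recursive call and each unit of data passed down is matched by an alternation.
\route arranges routers in an exponential search tree~\cite{at}, which accommodates new keys and range scans and keeps the space linear.

\paragraph{Remarks.}
The model is ours, and it inherits the idealizations of \bmc.
Only block transfers cost anything, a merge may have any number of inputs, and a read must account for every flush.
In particular, we do not model Bloom filters, or skipping a file because the smallest and largest keys actually stored in it exclude the read.
Theorem~\ref{thm:lb} does not apply to competitors that skip files in these ways.
As in~\cite{mryy}, stored blocks may overlap. Here a read pays only for the blocks it needs.

Every block that \route writes is a rectangle.
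So, up to a factor of $O(\log\log N)$, nothing is gained by merging flushes that are not consecutive.

We do not prove that the ratio $\log\log N$ is optimal, and we have run no benchmarks.
Is there an $O(1)$-competitive policy?
Can the ratio be kept while storing each write only once?
What is the best ratio if reads may skip files, or if each key must be covered by at most $K$ blocks?

\section{A lower bound on {\normalsize OPT} for partitioned BMC}

\begin{definition}[splitters]
A \emph{splitter} consists of a key interval $w$, a partition of $w$ into subintervals called \emph{exits}, and a time interval called its \emph{lifetime}.
It \emph{separates} two keys if they lie in different exits.
A family of splitters has \emph{depth} $d$ if, for each time $\tau$ and each pair of keys, at most $d$ of the splitters whose lifetimes contain $\tau$ separate the pair.
\end{definition}

\begin{definition}[witnesses]
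A \emph{witness} for a splitter consists of an exit $u$, a time interval $T$ within the lifetime, and a key $x\in w$, such that the last request in $T$ is a read with endpoint $x$.
Its \emph{value} is $\min\{1,\wt(v,T)\}$, where $v$ is whichever of $u$ and $w\setminus u$ does not contain $x$.
A set of witnesses is \emph{disjoint} if any two with the same splitter and the same exit have disjoint time intervals.
\end{definition}

\begin{theorem}[lower bound on \opt]\label{thm:lb}
For any instance and any family of splitters of depth $d$, every disjoint set of witnesses has total value at most $16\,d\,\opt$.
\end{theorem}

Fix an optimal solution, and let $c_\tau\ge1$ be its cost at time $\tau$.
\emph{Mark} each written key independently with probability $1/B$.
Define a finite set $P_\tau$ of keys as follows.
For each block $J\times T$ read or written at time $\tau$, put in $P_\tau$ the finite endpoints of $J$ and the marked keys in $J\cap\bigcup_{s\in T}W_s$.
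If request $\tau$ is a read, also put in the endpoints of $Q_\tau$.
A block holds at most $B$ keys, so
\begin{equation}\label{eq:points}
\E|P_\tau|\le 3c_\tau+2\le 5c_\tau .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $y\in W_s$ be marked, and let $x$ be an endpoint of a read at time $t>s$.
There is a sequence $y=z_0,z_1,\ldots,z_m=x$ of keys, all between $y$ and $x$ inclusive, in which each two consecutive keys lie in a common set $P_\tau$ with $s\le\tau\le t$.
\end{lemma}
\begin{proof}
Trace the cell $(x,s)$ backward from the read.
This gives blocks $F_1,\ldots,F_{m-1}$, all containing $(x,s)$, such that flush $s$ writes $F_1$, each $F_{i+1}$ is written by a compaction that reads $F_i$, and request $t$ reads $F_{m-1}$.
Let $J_i$ be the key interval of $F_i$, and let $z_i$ be the point in the closure of $J_i$ nearest to $y$.
Since $x\in J_i$, the point $z_i$ is between $y$ and $x$.
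If $y\in J_i$, then $z_i=y$ is a marked key held by $F_i$. Otherwise $z_i$ is an endpoint of $J_i$.
Either way, $z_i\in P_\tau$ whenever $F_i$ is read or written at time $\tau$.
Finally, $y\in P_s$ and $x\in P_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
A \emph{crossing} consists of a splitter, one of its exits $u$, and a time $\tau$ in its lifetime, such that $P_\tau$ meets both $u$ and $w\setminus u$.

Consider a witness, with $v$ as in the definition of its value.
Some key $y\in v$ written during $T$ is marked with probability at least $1-e^{-\wt(v,T)}$, which is at least $1-1/e$ times the value.
In that case the sequence from Lemma~\ref{lem:chain} stays in the interval $w$, starts in $v$, and ends outside $v$.
One of its steps goes between $u$ and $w\setminus u$, giving a crossing for this splitter and exit at a time in $T$.
By disjointness, different witnesses give different crossings.

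Next fix a time $\tau$ and a splitter whose lifetime contains it.
If $P_\tau$ meets at most one exit, they give no crossing.
If $P_\tau$ meets $j\ge2$ exits, they give $j$ crossings, and the splitter separates $j-1\ge j/2$ pairs of keys that are adjacent in the sorted order of $P_\tau$.
Each such pair is separated by at most $d$ of these splitters.
So there are at most $2d\sum_\tau|P_\tau|$ crossings in all.
By~\eqref{eq:points}, the total value is at most $10\,d\,\opt/(1-1/e)\le16\,d\,\opt$.
\end{proof}

\section{Worst-case analysis of routers}

A router receives the flushes for a key interval in order, and on request hands over the part that belongs to one subinterval.
Parts of its input may be withheld from it. We first set up notation for these parts.

\begin{definition}[holes, load, covers]
A \emph{hole} is a rectangle of weight at least 1.
Fix a set of disjoint holes, and a rectangle $v\times T$ that contains or avoids each of them.
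A \emph{strand} of $v\times T$ is a maximal set of its cells that have one key, have consecutive flush times, and avoid the holes.
The \emph{load} $\ell(v,T)$ is the number of holes in $v\times T$, plus $1/B$ times the number of strands that contain a write.
A \emph{cover} of $v\times T$ is a set of blocks whose union contains all of its strands.
\end{definition}

As long as no hole is cut, load is additive when $v$ is split and subadditive when $T$ is split.
We extend it additively to unions of key intervals.
If $v\times T$ contains no hole, its load equals its weight. If it contains a hole, both are at least 1. Hence
\begin{equation}\label{eq:min}
\min\{1,\ell(v,T)\}=\min\{1,\wt(v,T)\}.
\end{equation}

\begin{lemma}[packing]\label{lem:pack}
Given any cover of $v\times T$, one compaction can write a cover that partitions the cells outside the holes into rectangles, with the following property.
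If $u\subseteq v$ is an interval that cuts no hole, at most $2+6\,\ell(u,T)$ of the new blocks meet $u\times T$.
\end{lemma}
\begin{proof}
Sweep across $v$ from left to right, keeping one open rectangle for each gap between the holes that the sweep line meets.
The start of a hole closes one rectangle and opens two. Its end closes two and opens one.
(Process ends before starts, and drop empty rectangles.)
Each column of each rectangle is a strand.
If $u\times T$ contains $h$ holes, at most $3h+1$ rectangles meet it.

Cut each rectangle into blocks that hold $B$ written keys each, except perhaps the last.
If $m$ of a rectangle's written keys lie in $u$, at most $2+m/B$ of its blocks meet $u\times T$.
Summing over the rectangles gives the bound.
\end{proof}

We call this compaction \emph{packing} $v\times T$, and call its output \emph{packed}.

\paragraph{Definition of a router.}
A router has a key interval $w$, partitioned into $k$ exits, a start time $t_0$, and a \emph{clock}, initially $t_0$.
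It supports two calls.
\begin{description}\itemsep0in
\item[\rm{\sc Append}] advances the clock from its value $a$ to some $t\ge a$.
The caller supplies a set of holes in $w\times(a,t]$, each within a single exit, and a cover of $w\times(a,t]$.
\item[\rm{\sc Request}$(u)$] is allowed only if the clock $t$ is the time of a read with an endpoint in the exit $u$.
It returns a packed cover of $u\times(t_u,t]$, where $t_u$ is the clock at the previous request for $u$, or $t_0$ if there was none.
\end{description}
We view the router as a splitter whose lifetime is $(t_0,\text{final clock}]$.

If $k\ge3$, divide the exits into at most $\lceil\sqrt k\,\rceil$ \emph{groups}, each of at most $\lceil\sqrt k\,\rceil$ consecutive exits.
The router then has the following \emph{subrouters}, all with start time $t_0$.
The \emph{upper} one has interval $w$ and the groups as its exits.
Each group has a \emph{lower} one, whose exits are the members of the group.
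A router together with all its descendants is its \emph{family}.

The router divides $(t_0,t]$ into consecutive time intervals called \emph{pages}, and keeps a packed cover of $w\times T$ for each page $T$.
The last page is \emph{open} and has load less than 2. The others are \emph{closed} and have load at least 2.
{\sc Append} extends the open page to the new clock and repacks it, using its old blocks and the supplied cover.
If its load is now at least 2, the page closes and an empty page opens.

A call to {\sc Request}$(u)$ is \emph{direct} if $k\le2$, or if every closed page $T\subseteq(t_u,t]$ has $\ell(u,T)\ge1$.
A direct request reads the page blocks that meet $u\times(t_u,t]$, and packs that rectangle.
Any other request is \emph{recursive}, and takes three steps.
\begin{enumerate}\itemsep0in
\item[(a)] Let $T=(t^*,t]$, where $t^*$ is the clock at the previous recursive request (for any exit), or $t_0$ if there was none.
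Read the page blocks that meet $w\times T$, and pack $w\times T$. Call the result the \emph{batch} for $T$.
\item[(b)] Call an exit $v$ \emph{heavy} for $T$ if $\wt(v,T)\ge1$.
Using the batch, pack $w\times T$ again, this time with one hole $v\times T$ for each heavy exit $v$ and no other holes.
Append the result to the upper subrouter, and request from it the group $g$ containing $u$.
Append its answer to the lower subrouter of $g$, and request $u$ from that.
\item[(c)] The last answer is a cover of $u\times(t',t]$, where $t'\le t_u$ is the time of the previous recursive request for $u$, or $t_0$.
Its holes are the rectangles $u\times T'$, over the batches $T'\subseteq(t',t]$ for which $u$ is heavy.
For each such hole, read the blocks of batch $T'$ that meet it.
From these and the answer, pack $u\times(t_u,t]$ with the router's own holes, and return the result.
\end{enumerate}
A batch is deleted after step (c) unless some exit is heavy for it.

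Step (b) is possible because each of the router's own holes in $w\times T$ lies in a heavy exit.
Each new hole lies within one exit of each subrouter that receives it, as {\sc Append} requires.
In step (c), each cell outside the router's own holes is covered either by the answer or by a batch.

Note also that these compactions never need a value that an earlier merge has overwritten.
Each one only joins time intervals, drops their oldest parts, or drops keys.

\begin{theorem}[analysis of routers]\label{thm:router}
Suppose a router with $k\ge2$ exits receives $A$ calls, and its appended covers have $S$ blocks and load $\Lambda$ in total.
\begin{enumerate}\itemsep0in
\item[(i)] Its family has depth at most $1+\lceil\log\log k\rceil$.
\item[(ii)] There are two disjoint sets of witnesses for the family, of values $V_1$ and $V_2$, such that the family's total cost is $O(A+S+\Lambda+V_1+V_2)$.
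\item[(iii)] Between calls, the family keeps $O((k+\Lambda)\log k)$ blocks.
\end{enumerate}
\end{theorem}

The proof uses two lemmas, which apply to every router in the family.
Define $A$, $S$ and $\Lambda$ for each router as in the theorem.
Let $D$ be its number of recursive requests, and $\Lambda'$ the total load it appends to its upper subrouter.

The following \emph{conservation} property will be used repeatedly.
The answers that a router returns have total load at most $\Lambda$, because the intervals $(t_u,t]$ for a fixed $u$ are disjoint.
Likewise its pages have total load at most $\Lambda$, as do its batches.
By~\eqref{eq:min}, the load appended to the upper subrouter in step (b) is
\begin{equation}\label{eq:compress}
\sum_{\text{exits }v}\min\{1,\wt(v,T)\}\;\le\;\ell(w,T).
\end{equation}
So $\Lambda'\le\Lambda$. By conservation, the lower subrouters together receive load at most $\Lambda'$.

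\begin{lemma}\label{lem:own}
A router's own cost, not counting work inside its subrouters, is $O(A+S+\Lambda)$.
\end{lemma}
\begin{proof}
The open page has $O(1)$ blocks, so by Lemma~\ref{lem:pack} the appends cost $O(A+S+\Lambda)$.

Let $u$ be an exit or $w$ itself, and let $a$ be an earlier value of the clock.
Let $p$ be the number of closed pages contained in $(a,t]$.
Let $\lambda$ be the sum, over the appends that make up $(a,t]$, of their loads within $u$.
We claim that
\begin{equation}\label{eq:pages}
\text{the number of page blocks that meet $u\times(a,t]$ is } O(1+p+\lambda).
\end{equation}
Indeed, at most $p+2$ pages meet $(a,t]$.
If the first of them starts before $a$, then it was open when the clock was $a$, so its part up to $a$ has load less than 2.
So the loads of these pages within $u$ sum to at most $\lambda+2$, and Lemma~\ref{lem:pack} gives the claim.

For a direct request, apply~\eqref{eq:pages} with $a=t_u$.
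The terms $\lambda$ sum to at most $\Lambda$ over all requests.
If $k\ge3$, then $p\le\lambda$ by the definition of a direct request.
If $k\le2$, each closed page is counted in $p$ at most twice overall, and there are at most $\Lambda/2$ closed pages.
So direct requests read $O(A+\Lambda)$ blocks.

For step (a), apply~\eqref{eq:pages} with $u=w$ and $a=t^*$.
Here $p\le\lambda/2$, and the intervals $(t^*,t]$ are disjoint, so these steps read $O(A+\Lambda)$ blocks.

By Lemma~\ref{lem:pack} and conservation, each of the following has $O(A+\Lambda)$ blocks in total:
the batches, the covers written in step (b), the answers from the lower subrouters, and the router's own answers.

It remains to count the batch blocks read in step (c).
The lower subrouter returns each hole $u\times T'$ at most once.
Filling it reads at most $2+6\ell(u,T')\le8\ell(u,T')$ blocks, since $\ell(u,T')\ge1$.
These terms sum to at most $8\Lambda$.
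\end{proof}

\begin{lemma}\label{lem:witness}
A router has two disjoint sets of witnesses, one of value $D$ and one of value at least $\Lambda'-D$.
\end{lemma}
\begin{proof}
Consider a recursive request for $u$ at time $t$. Let $x\in u$ be an endpoint of the read at time $t$.

Some closed page in $(t_u,t]$ has load at least 2, of which less than 1 is in $u$.
By~\eqref{eq:min}, $\wt(w\setminus u,(t_u,t])\ge1$.
So exit $u$, interval $(t_u,t]$ and key $x$ form a witness of value 1. Put it in the first set.

If $T=(t^*,t]$ is not empty, then for each exit $v\ne u$, the exit $v$, interval $T$ and key $x$ form a witness of value $\min\{1,\wt(v,T)\}$.
Put these in the second set.
Their values add up to the load~\eqref{eq:compress} except for the term $v=u$, which is at most 1.

In each set, the intervals used for any one exit are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:router}]
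(i) Keys that a router does not separate are not separated by any of its descendants.
Keys that it does separate are separated by at most one of its subrouters:
the upper one if they are in different groups, and otherwise the lower one of their group.
If $k\le2^{2^j}$ with $j\ge1$, then $\lceil\sqrt k\,\rceil\le2^{2^{j-1}}$.
So the recursion has at most $1+\lceil\log\log k\rceil$ levels.

(ii) The subrouters of a given router together receive $4D$ calls and load at most $2\Lambda'$.
The covers they receive are packed, so these have $O(D+\Lambda')$ blocks.
By Lemma~\ref{lem:own}, the subrouters' own costs sum to $O(D+\Lambda')$.
Sum this over the family, add the own cost of the top router, and apply Lemma~\ref{lem:witness} to each router.

(iii) Closed pages and retained batches have load at least 1, so a router keeps $O(1+\Lambda)$ blocks.
From each level of the recursion to the next, the total number of exits and the total appended load each at most double.
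By the bound on the number of levels, the family keeps $O((k+\Lambda)\log k)$ blocks.
\end{proof}

\section{Worst-case competitive analysis of partitioned BMC}

\paragraph{Definition of algorithm \route.}
Let $M_i=2^{2^i}$, so $M_i=M_{i-1}^2\ge2M_{i-1}$.
\route maintains a tree of \emph{stores}.
A store has a level $i\ge0$, a key interval $w$, and a clock $c$. Its \emph{weight} is $\wt(w,[1,c])$.
Holes occur only inside subrouters, so in this section load equals weight.

A store of level 0 keeps a packed cover of $w\times[1,c]$. These blocks are its \emph{contents}.
A store of level $i\ge1$ has children of level $i-1$, whose intervals partition $w$, and a \emph{main router} with those intervals as exits.
The main router's clock is $c$, and the clock of child $u$ is the router's $t_u$.
The store's contents are the main router's pages together with the contents of its children.
So the contents of any store cover $w\times[1,c]$.
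The root has interval $\R$, and is initially an empty store of level 0.

\smallskip\noindent\emph{Building stores.}
Suppose we have a cover of $w\times[1,t]$, whose weight $m$ is at least $2M_i$.
Divide the written keys of $w$ as evenly as possible among $\lfloor m/M_i\rfloor$ intervals.
Since $BM_i$ is even, each interval gets weight between $M_i$ and $\frac32M_i$.
Make each one a store of level $i$, and divide it in the same way, down to level 0.
Every new store has clock $t$, and every new router has start time $t$.
One compaction reads the cover and writes the $O(m)$ blocks at level 0.

\smallskip\noindent\emph{Adding to a store.}
The operation {\sc Add} takes a cover of $w\times(c,t]$, and advances the store's clock to $t$.
At level 0, it repacks $w\times[1,t]$.
At level $i\ge1$, it appends the cover to the main router, provided that this leaves the router's total appended load below $M_{i-1}$.
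Otherwise it \emph{restarts} the store, as follows.
\begin{enumerate}\itemsep0in
\item In one compaction, read the main router's pages and the new cover, and pack $u\times(t_u,t]$ for each child $u$. Discard the router's family.
\item For each child $u$, if $\wt(u,[1,t])<2M_{i-1}$, {\sc Add} its packed cover to it.
Otherwise \emph{replace} it by new stores of level $i-1$, built from its contents and that cover.
\item Create a new main router, with start time $t$.
\end{enumerate}

\noindent\emph{Flushes.}
Let the root have level $i$.
If $\wt(\R,[1,t])<2M_i$, {\sc Add} the blocks of flush $t$ to the root.
Otherwise, let $j$ be minimal with $\wt(\R,[1,t])<2M_j$.
Replace the whole tree by a root of level $j$, building its children from the old contents and the flush.

\smallskip\noindent\emph{Reads.}
Advance the root's clock to $t$ by adding an empty cover, and \emph{visit} the root.
To visit a store of level 0, select its blocks.
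To visit any other store, do two things.
\begin{enumerate}\itemsep0in
\item For each child $u$ that meets $Q_t$ but is not contained in it, call {\sc Request}$(u)$ on the main router, {\sc Add} the answer to $u$, and visit $u$.
\item If any children are contained in $Q_t$, select their contents and the main router's pages.
\end{enumerate}
Finally, read the selected blocks.

A child in the first case contains an endpoint of $Q_t$.
So the request is allowed, and at most two stores are visited on each level.
Each visited store has clock $t$, so the selected blocks cover $Q_t\times[1,t]$.

\begin{theorem}[worst-case analysis of \pbmc]\label{thm:main}
\route is $O(\log\log N)$-competitive. Between requests it keeps $O(N)$ blocks.
\end{theorem}

The proof uses the three lemmas below.
Let $\Phi=\sum_t|W_t|/B$. Any solution pays at least $\Phi$ for the flushes and at least 1 for each request, so $n+\Phi\le2\,\opt$.
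A root of level $i\ge1$ has weight at least $2M_{i-1}$, so there are $O(\log\log N)$ levels.

\begin{lemma}\label{lem:size}
(i) A store of level $i$ has weight less than $3M_i$. Unless it is the root, it has weight at least $M_i$.
(ii) A store of level $i\ge1$ has between $2$ and $\min\{3M_{i-1},N\}$ children.
(iii) The contents of a store of weight $m$ consist of $O(1+m)$ blocks.
\end{lemma}
\begin{proof}
(i) The root has weight less than $2M_i$.
Any other store is built with weight at least $M_i$, and weights never decrease.
Its weight is below $2M_i$ whenever its parent creates a main router, and that router passes it weight less than $M_i$.

(ii) A store is built with at least two children, and their number never decreases.
A child's clock is at most its parent's, so the children's weights sum to at most the parent's weight. Now use (i).

(iii) The main router of a store of level $j$ has load less than $M_{j-1}$, so its pages have $O(M_{j-1})$ blocks.
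For the given store this is $O(m)$, as it has a child of weight at least $M_{j-1}$.
It has at most $m/M_j$ descendants of level $j$.
Those of level 0 have $O(1)$ blocks each, and the rest contribute $\sum_{j\ge1}O(mM_{j-1}/M_j)=O(m)$.
\end{proof}

\begin{lemma}\label{lem:stores}
The cost of \route outside the routers is $O(\log\log N)\,\opt$.
So is the sum of $A+S+\Lambda$ over all main routers.
\end{lemma}
\begin{proof}
First consider the blocks selected by a read.
The children whose contents are selected have disjoint intervals inside $Q_t$.
If a main router's pages are selected, their number of blocks is at most a constant times the weight of one such child.
By Lemma~\ref{lem:size}, the read selects $O(1+\wt(Q_t,[1,t]))$ blocks.
Any solution reads at least $\max\{1,\wt(Q_t,[1,t])\}$ blocks for it.
So the selected blocks cost $O(\opt)$ in total, as do the flushes.

We show that everything else amounts to $O(n+\Phi)$ per level.
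Observe that, for each key $x$ and level $i$, the clock of the level-$i$ store containing $x$ never decreases.
This is because a new store's clock is at least the clock of every store destroyed to make it.
So each cell is added at most once on each level, and the weights added on each level sum to at most $\Phi$.

Before a store of level $i+1$ restarts, it is given weight at least $M_i$ since its previous restart or its creation, counting the cover that causes the restart.
The restart makes at most $3M_i$ calls to {\sc Add} on level $i$.
So restarts make at most $3\Phi$ such calls, while flushes and reads make $O(n)$.
Every added cover is packed or comes directly from a flush.
So the covers added on level $i$ have $O(n+\Phi)$ blocks in total.
There are at most $2n$ calls to {\sc Request} on the main routers of each level.
This bounds the sum of $A+S+\Lambda$, and also the cost of {\sc Add} at level 0.

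The first step of a restart on level $i$ costs $O(M_{i-1})$, plus a constant times the size of the new cover.
By the previous paragraph, these costs sum to $O(n+\Phi)$ per level.

Suppose a non-root store of level $i$ is replaced in a restart at time $t$, and let $m=\wt(u,[1,t])\ge2M_i$, where $u$ is its interval.
By Lemma~\ref{lem:size}(iii) and Lemma~\ref{lem:pack}, this costs $O(m)$.
The store was built with weight at most $\frac32M_i$.
So keys first written between its initial clock and $t$ account for weight at least $m/4$.
Since clocks never decrease, each key is counted in this way at most once per level.
So these replacements cost $O(\Phi)$ per level.

Finally, the whole tree is replaced at most once per level, at cost $O(1+\Phi)$.
\end{proof}

\begin{lemma}\label{lem:depth}
The set of all routers that \route ever creates has depth at most $1+\lceil\log\log N\rceil$.
\end{lemma}
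\begin{proof}
Fix two keys. At each moment of the execution, consider the lowest store that contains both.
A main router separates the two keys exactly when it belongs to that store.

The clock of the lowest store never decreases, even when a different store becomes the lowest.
Indeed, such a change happens only in a replacement, at some clock value $t$.
Every destroyed store has clock at most $t$, and the new lowest store, whether newly built or the restarting parent, has clock $t$.

A main router starts at its store's current clock.
Hence the successive main routers that separate the two keys have disjoint lifetimes.
The lifetime of a subrouter lies within that of its main router.
The lemma now follows from Theorem~\ref{thm:router}(i) and Lemma~\ref{lem:size}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:router}(ii) to each main router.
Take the union of all the first sets of witnesses, and the union of all the second sets.
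Each union is disjoint, since different families have different splitters.
By Theorem~\ref{thm:lb} and Lemma~\ref{lem:depth}, each union has value $O(\log\log N)\,\opt$.
Lemma~\ref{lem:stores} bounds all remaining terms, which proves the competitive ratio.

For the space, level 0 has $O(N)$ blocks.
By Theorem~\ref{thm:router}(iii), the routers of a store of level $i\ge1$ with $k$ children keep $O(M_{i-1}\log k)$ blocks, where $k\le3M_{i-1}$.
For the root this is $O(N)$, because $k\le N/M_{i-1}$.
There are at most $N/M_i$ other stores of level $i$.
They contribute $\sum_{i\ge1}O(N\log(M_{i-1})/M_{i-1})=O(N)$.
\end{proof}

\section{Worst-case analysis of location-blind policies}

Call a policy \emph{location-blind} if its compactions and deletions do not depend on which keys the reads ask for.
It may be randomized, may split the key space in any way, and may know all the flushes and the times of all the reads in advance.

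\begin{theorem}[location-blind policies]\label{thm:blind}
Fix any $B$, and any $N=2^L$ with $L\ge2$.
For every location-blind policy, there is an instance with $N$ blocks of data on which its expected cost is at least $(L-1)\,\opt/375$.
There is also such an instance on which every whole-file schedule costs at least this much.
\end{theorem}
\begin{proof}
For $0\le a<N$, let \emph{cluster} $a$ be the $B$ integer keys in $(aB,(a+1)B]$.
Each instance has $N$ rounds, numbered from 0.
Round $j$ flushes the cluster whose $L$-bit number is $j$ reversed, and then does one lookup.
In instance $\calI_a$, every lookup is for the first key $x$ of cluster $a$.
In the random instance $\calI$, each lookup is for the first key of an independent, uniformly random cluster.

On $\calI_a$, a policy can maintain the single block $\{x\}\times[1,t]$.
In each round it pays 1 for the flush, at most 3 to update that block, and 1 for the lookup.
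So $\opt(\calI_a)\le5N$.

Next we bound $\opt(\calI)$ from below.
For each $d\in\{0,\ldots,L-2\}$, divide the key interval $(0,NB]$ into $2^d$ equal intervals.
Make each such interval $w$ a splitter, with its two halves as exits and with lifetime $[1,n]$.
This family has depth 1.
For each $d$, also divide the rounds into windows of $2^{d+2}$ consecutive rounds.

Fix $d$, one of its intervals $w$, and one of its windows.
By the bit reversal, the first half of the window flushes a cluster in each half of $w$.
With probability at least $1-(1-2^{-d})^{2^{d+1}}\ge1-e^{-2}$, some lookup in the second half of the window falls in $w$.
Then the left half of $w$, with the time interval from the start of the window through that lookup, gives a witness of value 1.
These witnesses are disjoint, and for each $d$ there are $N/4$ choices of $w$ and the window.
By Theorem~\ref{thm:lb},
\[
\E[\opt(\calI)]\;\ge\;\frac{(1-e^{-2})(L-1)N}{4\cdot16}\;\ge\;\frac{(L-1)N}{75}.
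\]

Now take a location-blind policy. We may assume it answers each lookup with as few blocks as possible.
Its stored blocks have the same distribution on all of these instances.
By linearity of expectation, its expected cost on $\calI$ is the average over $a$ of its expected cost on $\calI_a$.
So on some $\calI_a$ it pays at least $(L-1)N/75\ge(L-1)\,\opt(\calI_a)/375$.

Finally, a whole-file schedule for $\calI_0$ can be run unchanged on $\calI$, at the same cost.
So it costs at least $\E[\opt(\calI)]\ge(L-1)\,\opt(\calI_0)/375$.
\end{proof}

{\small
\begin{thebibliography}{99}\itemsep0in

\bibitem{at}
A.~Andersson and M.~Thorup.
Dynamic ordered sets with exponential search trees.
{\em J. ACM}, 54(3), 2007.

\bibitem{arge}
L.~Arge.
The buffer tree: a technique for designing batched external data structures.
{\em Algorithmica}, 37(1):1--24, 2003.

\bibitem{bfk}
M.~A. Bender, M.~Farach-Colton, and W.~Kuszmaul.
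What does dynamic optimality mean in external memory?
In {\em ITCS}, 2022. arXiv:2201.01742.

\bibitem{bigtable}
F.~Chang, J.~Dean, S.~Ghemawat, W.~C. Hsieh, D.~A. Wallach, M.~Burrows, T.~Chandra, A.~Fikes, and R.~E. Gruber.
Bigtable: a distributed storage system for structured data.
{\em ACM Trans. Comput. Syst.}, 26(2), 2008.

\bibitem{geometry}
E.~D. Demaine, D.~Harmon, J.~Iacono, D.~Kane, and M.~P\u{a}tra\c{s}cu.
The geometry of binary search trees.
In {\em SODA}, pages 496--505, 2009.

\bibitem{tango}
E.~D. Demaine, D.~Harmon, J.~Iacono, and M.~P\u{a}tra\c{s}cu.
Dynamic optimality---almost.
{\em SIAM J. Comput.}, 37(1):240--251, 2007.

\bibitem{belga}
E.~D. Demaine, J.~Iacono, G.~Koumoutsos, and S.~Langerman.
Belga B-trees.
arXiv:1903.03560, 2019.

\bibitem{gk}
G.~Graefe and H.~Kuno.
Self-selecting, self-tuning, incrementally optimized indexes.
In {\em EDBT}, 2010.

\bibitem{survey}
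C.~Luo and M.~J. Carey.
LSM-based storage techniques: a survey.
{\em VLDB J.}, 29(1):393--418, 2020.

\bibitem{mryy}
C.~Mathieu, R.~Rajaraman, N.~E. Young, and A.~Yousefi.
Competitive data-structure dynamization.
{\em ACM Trans. Algorithms}, 2024. Preliminary version in {\em SODA} 2021. arXiv:2011.02615.

\bibitem{msyy}
C.~Mathieu, C.~Staelin, N.~E. Young, and A.~Yousefi.
Bigtable merge compaction.
arXiv:1407.3008, 2014.

\bibitem{pebbles}
P.~Raju, R.~Kadekodi, V.~Chidambaram, and I.~Abraham.
PebblesDB: building key-value stores using fragmented log-structured merge trees.
In {\em SOSP}, 2017.

\bibitem{veb}
P.~van Emde Boas.
Preserving order in a forest in less than logarithmic time and linear space.
{\em Inf. Process. Lett.}, 6(3):80--82, 1977.

\bibitem{wlc}
S.~Wang, Z.~Lu, and J.~Chen.
The price of order in the logarithmic method.
arXiv:2608.06388, 2026.

\bibitem{wilber}
R.~Wilber.
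Lower bounds for accessing binary search trees with rotations.
{\em SIAM J. Comput.}, 18(1):56--67, 1989.

\end{thebibliography}
}

\end{document}
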